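\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Galois Groups of Dynamical Equations]
{Galois Groups of Dynamical Differential Equations\\ and Rational qKZ Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
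For a Lie algebra of type $A$, $D$ or $E$ we consider the dynamical
differential equations with values in a weight subspace of an arbitrary
irreducible finite-dimensional Yangian module. For every nonzero interior
weight and generic step, we prove that the equations are irreducible and that
their Galois group is a simple classical group modulo scalars. Under a mild
condition on weight multiplicities it is the whole general linear group.
For $\gl_N$ we use the compatibility with the rational qKZ equations to
obtain the corresponding result for each qKZ difference operator.
\end{abstract}

\maketitle

\section{Introduction}

Let $U(z;\la)$ be a function of $z_1,\dots,z_n$, $\la_1,\dots,\la_N$ with
values in a tensor product of $n$ highest weight $\gl_N$-modules.
The dynamical differential equations
\begin{equation}\label{DYN}
\Bigl(p\,\la_a\frac{\partial}{\partial\la_a}+L_a(z;\la)\Bigr)U(z;\la)=0,
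\qquad a=1,\dots,N,
\end{equation}
were introduced by Tarasov and Varchenko \cite{TV1}, who proved in \cite{TV2}
that they are compatible with the rational qKZ equations
\begin{equation}\label{QKZ}
U(z_1,\dots,z_i+p,\dots,z_n;\la)=K_i(z;\la)\,U(z;\la),\qquad i=1,\dots,n.
\end{equation}
Toledano Laredo \cite{TL} extended \eqref{DYN} to modules over the Yangian
$Y(\g)$ of any simple Lie algebra $\g$, under the name of the trigonometric
Casimir connection. For simply-laced $\g$ these equations include the quantum
differential equations of Nakajima varieties \cite{MO}.

Both systems preserve weight subspaces. One would like to know whether they
have any further structure: subsystems, invariant tensors, or algebraic
relations between solutions, for instance between the hypergeometric solutions
of \cite{TV3}. All such structure is recorded by the Galois group.

In this paper $\g$ is simply-laced and $V$ is \emph{any} irreducible
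finite-dimensional $Y(\g)$-module. Its Drinfeld polynomials need not be
generic. Let $\mu$ be a nonzero weight in the interior of the weight polytope
of $V$, with $\dim V[\mu]>1$, and let $p$ lie outside an explicit countable
set. We prove that the dynamical equations on $V[\mu]$ are irreducible and that
their Galois group modulo scalars is a simple classical group. If the weight
multiplicities take three different nonzero values on a ray
$\mu,\mu+\al,\mu+2\al,\dots$, where $\al$ is a root and $(\mu,\al)\ge0$, then
the group is $GL(V[\mu])$. In that case the entries of a fundamental solution
are algebraically independent. Up to scalars, the Galois group is the same for
all sufficiently large $|p|$, including rational $p$. See
Theorems \ref{irr}--\ref{gal}.

The compatibility of \eqref{DYN} and \eqref{QKZ} carries this information over
to the difference equations. We show in Theorem \ref{qkz} that the Galois group
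of every single equation in \eqref{QKZ} then contains the special linear group.
For generic Verma modules, the modules considered in \cite{TV2}, this holds
with no condition on multiplicities.

For $\g=\fsl_2$ and the weight next to the highest one, the dynamical equation
is a hypergeometric equation of type ${}_nF_{n-1}$. The Galois groups of those
equations were found by Beukers and Heckman \cite{BH}. Irreducibility of the
rational Casimir connection was studied by Millson and Toledano Laredo
\cite{MTL}. They proved it for $\fsl_3$ and generic coupling, showed that the
Chevalley involution obstructs it on zero weight subspaces, and included
Etingof's proof of it for generic Verma modules. Marin \cite{M1}, \cite{M2}
found the Zariski closures of braid groups in Hecke algebras. We follow
\cite{MTL}, \cite{M1} in passing from monodromy to the algebra generated by the
coefficients of the connection. A description of the monodromy by quantum Weyl
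group operators was conjectured in \cite{TL} and proved for $\fsl_2$ in
\cite{GTL1}; it is not used here.

The main step of the proof moves an invariant subspace from the weight $\mu$ to
a weight $\mu+\al$, and so on up to the highest weight. The method does not
cover all zero weight subspaces, where irreducibility can fail, and we do not
treat the types $B$, $C$, $F$, $G$.

\section{Irreducibility of dynamical operators}

\subsection{The Yangian $Y(\g)$ and the dynamical operators}

Let $\g$ be a simple Lie algebra of type $A$, $D$ or $E$. Identify its Cartan
subalgebra $\h$ with $\h^*$ by the invariant form such that $(\al,\al)=2$ for
roots $\al$. Denote by $\al_i$ and $\omega_i$ the simple roots and fundamental
weights. For a root $\al$ let $s_\al$ be the reflection, let
$e_\al,f_\al,h_\al$ be the $\fsl_2$-triple, and set
$$
\ka_\al=\ka_{-\al}=e_\al f_\al+f_\al e_\al .
$$

The Yangian $Y(\g)$ is generated by $\g$ and by elements $J(x)$, linear in
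$x\in\g$, with $[x,J(y)]=J([x,y])$. In place of the remaining relations we list
the standard facts that we use; see \cite{Dr}, \cite[Chapter 12]{CP}.
\begin{enumerate}
\item[(Y1)] For the filtration $\deg x=0$, $\deg J(x)=1$, the associated graded
algebra is $U(\g[t])$, and the symbol of $J(x)$ is $xt$.
\item[(Y2)] The elements
$T(h)=J(h)-\frac14\sum_{\al>0}(\al,h)\,\ka_\al$, $h\in\h$, pairwise commute.
\item[(Y3)] There is an antiautomorphism which fixes $h$, $J(h)$, $\ka_\al$ and
exchanges $\C e_\al$ with $\C f_\al$, for all $h\in\h$ and all roots $\al$.
\item[(Y4)] An irreducible finite-dimensional module $V$ has a highest weight
$\La$, with $\dim V[\La]=1$. All weights have the form $\La-\sum b_i\al_i$ with
integers $b_i\ge0$. The element $T(\omega_k)$ acts as a scalar on the weight
subspaces with $b_k=0$.
\end{enumerate}
For the last assertion, recall that $T(\al_i)=\xi_{i,1}-\xi_{i,0}^2/2$ in
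Drinfeld's new realization. Hence $T(\omega_k)$ commutes with the lowering
generators $x^-_{j,r}$, $j\ne k$, which produce those subspaces from $V[\La]$.

Let $H$ be the torus whose character lattice is the root lattice. Write
$\la^\al$ for the characters, and define vector fields by
$\partial_h\la^\al=(\al,h)\la^\al$. For $p\ne0$ the dynamical operators are
\begin{equation}\label{D}
D_h=p\,\partial_h+L_h(\la),\qquad
L_h(\la)=J(h)-\frac14\sum_{\al>0}(\al,h)\,\frac{\la^\al+1}{\la^\al-1}\,\ka_\al .
\end{equation}
They pairwise commute \cite{TL}. The values of the functions $L_h(\la)$ span
the same space as the elements $J(h)$ and $\ka_\al$.

\subsection{Invariant subspaces}

Fix an irreducible finite-dimensional $Y(\g)$-module $V$ with highest weight
$\La$. A subspace of $V[\mu]$ is called \emph{invariant} if it is preserved by
all $J(h)$, $h\in\h$, and all $\ka_\al$. The Weyl group permutes these
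operators, so it suffices to consider dominant weights $\mu$. Write
$$
\beta=\La-\mu=\sum b_i\al_i .
$$
The weight $\mu$ is \emph{interior} if all $b_i$ are positive. Regard the
support of $\beta$ as a subdiagram of the Dynkin diagram. Let $S$ be one of its
connected components and $\theta_S$ the highest root of $S$. Call $S$
\emph{exceptional} if
$$
(\mu,\al_i)=0\quad\text{and}\quad b_i>(\theta_S,\omega_i)
\qquad\text{for all } i\in S.
$$
Call $\mu$ exceptional if there is such a component. Regular weights and nonzero
interior weights are never exceptional.

\begin{thm}\label{irr}
If a dominant weight $\mu$ of $V$ is not exceptional, then the only invariant
subspaces of $V[\mu]$ are $0$ and $V[\mu]$.
\end{thm}

The proof uses three lemmas. In all of them $\mu$ is a dominant weight of $V$.

Fix a root $\al$ and write $e=e_\al$, $f=f_\al$. Modulo $h_\al^2$, the span of
the elements $J(h)$, $\ka_\ga$ is spanned by
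\begin{gather}
J(h)\ \text{ with }(\al,h)=0,\qquad \ka_\al+h_\al^2/2,\qquad
\ka_\ga+\ka_{s_\al\ga}\ \ (\ga\ne\pm\al),\label{scal}\\
J(h_\al),\qquad \ka_\ga-\ka_{s_\al\ga}.\label{vect}
\end{gather}
The elements \eqref{scal} commute with $e,f$. Each nonzero element \eqref{vect}
is the zero weight vector of a three-dimensional irreducible module for
$\ad e,\ad f$. Indeed, if $(\ga,\al)=0$, then $\ka_\ga$ commutes with $e,f$. If
$(\ga,\al)=\pm1$, then $\ka_\ga$ lies in a quotient of $\C^2\otimes\C^2$, and
its components are its even and odd parts under $s_\al$.

\begin{lem}\label{move}
Let $\al$ be a positive root satisfying one of the following conditions:
\begin{enumerate}
\item[(a)] $(\mu,\al)>0$;
\item[(b)] $(\al,\omega_k)=b_k>0$ for some $k$.
\end{enumerate}
If $M\subset V[\mu]$ is invariant, then $e_\al M\subset V[\mu+\al]$ is invariant.
\end{lem}

\begin{proof}
The elements \eqref{scal} preserve $eM$ in both cases.

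(a) We use a form of the Wigner--Eckart theorem. Let $m=(\mu,\al)$ and $c=fe$.
For $x$ in \eqref{vect} set $u=f[e,x]$ and $v=[f,x]e$. We have
$(\ad e)^2x=(\ad f)^2x=0$ and $[f,[e,x]]=[e,[f,x]]=2x$. Therefore, on $V[\mu]$,
$$
[c,x]=u+v,\qquad [c,u]=mu+2cx,\qquad [c,v]=-mv+2xc .
$$
It follows that
$$
2m\,u=[c,[c,x]]+m[c,x]-2(cx+xc),
$$
so $u$ preserves $M$. The map $e:V[\mu]\to V[\mu+\al]$ is surjective, and $c$
is semisimple and preserves $M$. Hence
$$
f[e,x]M\subset M\cap cV[\mu]=cM=feM .
$$
Since $f$ is injective on $V[\mu+\al]$, we get $[e,x]M\subset eM$, and so
$xeM\subset eM$.

(b) If $\dl$ is a root with $(\dl,\omega_k)>0$, then $e_\dl$ kills
$V[\mu+\al]$, so $\ka_\dl$ is a scalar on this space. Let $(\ga,\al)=\pm1$.
The roots $\ga$ and $s_\al\ga$ differ by $\pm\al$, so one of them is not
orthogonal to $\omega_k$. Thus one of $\ka_\ga,\ka_{s_\al\ga}$ is a scalar, and
their sum preserves $eM$. Consequently $eM$ is preserved by $\ka_\ga$ for every
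root $\ga$. By (Y4) it is preserved by $J(\omega_k)$. Finally, $\omega_k$ and
$\al^\perp$ span $\h$.
\end{proof}

\begin{lem}\label{faith}
Let $b_i>0$, and let $\al$ be obtained from $\al_i$ by simple reflections that
fix $\mu$. Let $M\subset V[\mu]$ be invariant. If $e_\al M=0$, then $M=0$.
If $e_\al M=V[\mu+\al]$, then $M=V[\mu]$.
\end{lem}

\begin{proof}
Suppose that $e_\al M=0$. The standard lift of a reflection acts as $(-1)^r$ on
the zero weight vector of the $(2r+1)$-dimensional $\fsl_2$-module. So if
$(\mu,\al_j)=0$, the lift of $s_{\al_j}$ acts on $V[\mu]$ as a polynomial in
$\ka_{\al_j}$ and preserves $M$. Therefore $e_{\al_i}M=0$.

Let $\ga$ be a positive root with $e_\ga M=0$, and $\dl$ a simple root with
$(\ga,\dl)=-1$. Then $e_\ga$ commutes with $f_\dl$, and
$$
0=e_\ga f_\dl e_\dl M=f_\dl\,[e_\ga,e_\dl]\,M .
$$
Since $(\mu+\ga+\dl,\dl)>0$, the operator $f_\dl$ is injective on
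$V[\mu+\ga+\dl]$. Thus $e_{\ga+\dl}M=0$. The vectors $e_\ga$ with
$(\ga,\omega_i)>0$ span the ideal generated by $e_{\al_i}$ in the positive
nilpotent subalgebra. Hence all of them kill $M$.

For these $\ga$ the elements $(\ad J(h_\ga))^re_\ga$ also kill $M$, and their
symbols are $2^re_\ga t^r$. By (Y1), the algebra $Y(\g)$ is spanned by ordered
monomials in lifts of a weight basis of $\g[t]$, with these elements on the
right. So every weight $\nu$ of $Y(\g)M$ satisfies
$(\nu,\omega_i)\le(\mu,\omega_i)<(\La,\omega_i)$. Since $V$ is irreducible,
$M=0$.

Now suppose that $e_\al M=V[\mu+\al]$. Then
$M\supset f_\al e_\al M=f_\al V[\mu+\al]$. By (Y3), the dual space $V^*$ is an
irreducible module with the same weights as $V$. The annihilator of $M$ in
$V^*[\mu]$ is invariant and is killed by $e_\al$, so it is zero.
\end{proof}

\begin{lem}\label{path}
If $\mu\ne\La$ is not exceptional, then there is a root $\al$ satisfying the
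assumptions of Lemmas \ref{move} and \ref{faith} such that $\mu+\al$ is a
dominant weight of $V$ which is not exceptional.
\end{lem}

\begin{proof}
Take a connected component $S$ of the support of $\beta$. Set
$S_0=\{j\in S\mid(\mu,\al_j)=0\}$ and $S_+=S\setminus S_0$. Choose $i\in S_+$
with the largest $b_i$; if $S_+$ is empty, choose any $i\in S$. Apply
reflections $s_{\al_j}$, $j\in S_0$, to $\al_i$ to obtain a root $\al$ with
$(\al,\al_j)\ge0$ for all $j\in S_0$. By Lemma \ref{faith} for $M=V[\mu]$, the
weight $\nu=\mu+\al$ occurs in $V$. So the coefficients $b'_j$ of $\beta-\al$
are nonnegative.

If $S_+$ is empty, then $\al=\theta_S$, and condition (b) of Lemma \ref{move}
holds because $S$ is not exceptional. Otherwise $\al-\al_i$ is supported in
$S_0$, and condition (a) holds.

Let us check that $(\nu,\al_j)\ge0$ for all $j$. For $j\in S_0$ this holds by
the choice of $\al$. For $j\in S_+$ it follows from $(\al,\al_j)\ge-1$. If
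$j\notin S$ is adjacent to $S$, then $b'_j=0$ and $(\nu,\al_j)\ge(\La,\al_j)$.
For the other $j$ we have $(\al,\al_j)=0$.

Suppose that $S'$ is an exceptional component for $\nu$. Nothing has changed on
the components other than $S$, so $S'\subset S$. Also $S'\ne S$, since
$(\nu,\al)>0$. We have $b'_k\ge2$ for $k\in S'$. Let $j$ be any vertex of
$S\setminus S'$ adjacent to $S'$. Then $b'_j=0$ and
$$
0\le(\La,\al_j)\le(\nu,\al_j)-2 .
$$
If $j\in S_0$, this forces $\al=\al_j$. Then $(\mu,\al)=0$, so $\al=\theta_S$
and $S=\{j\}$, which is absurd. Hence $j\in S_+$, and $b'_j=0$ gives $j=i$ and
$b_i=1$.

By the choice of $i$, we have $b_k=1$ for all $k\in S_+$. So $S'\subset S_0$,
and by the previous paragraph $S'$ is a connected component of $S_0$ adjacent to
$i$. The reflections $s_{\al_j}$, $j\in S_0$, preserve the span of the roots of
$S'$. The root $\al_i$ is not orthogonal to this span, hence neither is $\al$.
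But $\mu$ and $\nu$ are both orthogonal to it, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
Use induction on $\sum b_i$. The case $\mu=\La$ is clear. Otherwise take $\al$
from Lemma \ref{path}. If $M\subset V[\mu]$ is invariant, then so is $e_\al M$
by Lemma \ref{move}. By induction $e_\al M$ is $0$ or $V[\mu+\al]$, and Lemma
\ref{faith} completes the proof.
\end{proof}

\section{Galois groups of dynamical equations}

\subsection{The Lie algebra generated by the coefficients}

Let $\mu$ be a dominant weight which is interior and not exceptional, and let
$W=V[\mu]$. For a positive root $\al$ set $m=(\mu,\al)$ and
$d_r=\dim V[\mu+r\al]$. On $W$ we have $\ka_\al=2f_\al e_\al+m$, and
$f_\al e_\al$ has
\begin{equation}\label{spec}
\text{the eigenvalue }\ r(m+r+1)\ \text{ with multiplicity }\ d_r-d_{r+1},
\qquad r=0,1,\dots
\end{equation}
So the number of distinct eigenvalues of $\ka_\al$ equals the number of distinct
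nonzero values of $d_r$.

Let $\fk\subset\gl(W)$ be the Lie algebra generated by all $J(h)$ and $\ka_\al$.

\begin{thm}\label{lie}
Assume that $\dim W>1$.
\begin{enumerate}
\item[(a)] We have $\fk=\C\oplus\fs$, where $\fs$ is a simple Lie algebra of
classical type and $W$ is a minuscule $\fs$-module. That is, $W$ is an exterior
power of the vector representation of $\fsl$, the vector representation of
$\mathfrak{so}$ or $\mathfrak{sp}$, or a spin or half-spin representation.
\item[(b)] If some $\ka_\al$ has on $W$ at least three distinct eigenvalues, or
an eigenvalue of multiplicity one, then $\fk=\gl(W)$.
\end{enumerate}
\end{thm}

By Theorem \ref{irr}, the algebra $\fk$ is reductive and its center consists of
scalars. For a simple root $\al$ we have $e_\al W\ne0$ by Lemma \ref{faith}, so
$\ka_\al$ has positive trace. Thus $\fk=\C\oplus\fs$ with $\fs$ semisimple.

\begin{lem}\label{proj}
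The spectral projectors of each $\ka_\al$ belong to $\fk$.
\end{lem}

\begin{proof}
Let $P_r$ be the projector for the $r$-th eigenvalue in \eqref{spec}. An element
$x$ from \eqref{scal} or \eqref{vect} changes $r$ by at most one. So $x$ is the
sum of the operators
$$
\sum_r P_rxP_r,\qquad P_rxP_{r-1},\qquad P_{r-1}xP_r\qquad(r\ge1).
$$
On them $\ad(f_\al e_\al)$ acts by the distinct numbers $0$, $m+2r$, $-m-2r$.
Hence these operators lie in $\fk$, and together with the scalars they generate
$\fk$. Each $\ad P_l$ multiplies each of them by a number. So $\ad P_l$ is a
derivation of $\fk$ and of $\fs=[\fk,\fk]$. Derivations of $\fs$ are inner, and
$P_l\in\C\oplus\fs$ by Schur's lemma.
\end{proof}

Let $\ga,\dl,\ga+\dl$ be positive roots, and let $\fa\simeq\fsl_3$ be the
corresponding subalgebra. On $W$ the sum $\ka_\ga+\ka_\dl+\ka_{\ga+\dl}$ differs
from the Casimir element of $\fa$ by a scalar. So if two of the three summands
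commute on $W$, then all three do.

\begin{lem}\label{A2}
Suppose that $\ka_\ga,\ka_\dl,\ka_{\ga+\dl}$ commute on $W$. Then
$\ka_{\ga+\dl}$ is a scalar on $W$. Moreover, either $\ka_\ga$ and $\ka_\dl$ are
both scalars, or $(f_\ga e_\ga)(f_\dl e_\dl)W=0$.
\end{lem}

\begin{proof}
Decompose $W=\bigoplus W^\nu$ according to the isotypic components of $V$ under
$\fa$, where $\nu$ is the highest weight. Write $\nu=\mu+x\ga+y\dl$ as weights
of $\fa$. The multiplicity of $\mu$ in the irreducible $\fa$-module with highest
weight $\nu$ is
$$
1+\min\bigl(x,\,y,\,(\nu,\ga),\,(\nu,\dl)\bigr).
$$
By \cite[Theorem 1.3]{MTL}, the three operators act irreducibly on every weight
subspace of an irreducible $\fsl_3$-module. So this multiplicity is one whenever
$W^\nu\ne0$.

If $\eta$ is not a root of $\fa$, then $e_\eta$ and $f_\eta$ generate dual
$\fa$-modules of dimension one or three. Hence $\ka_\eta$ lies in a sum of
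trivial and adjoint $\fa$-modules, and so does $J(h)$. Therefore all generators
of $\fk$ map $W^\nu$ into the sum of $W^\nu$ and the spaces $W^{\nu'}$ for which
$\nu'-\nu$ is a root of $\fa$.

Suppose that $W^\nu\ne0$ with $x,y>0$. By symmetry we may assume that
$(\nu,\dl)=0$. Then $x=(\mu,\dl)+2y\ge2$ and $(\nu,\ga)\ge2x-y\ge3$. The dominant
weights that differ from $\nu$ by a root are $\nu+\ga+\dl$, $\nu+\dl$ and
$\nu-\ga$. For each of them the multiplicity of $\mu$ is at least two. So
$W^\nu$ is invariant, $W=W^\nu$, and the three operators are scalars.

Otherwise $xy=0$ whenever $W^\nu\ne0$. Then $e_{\ga+\dl}W=0$, and each $W^\nu$
is killed by $e_\ga$ or by $e_\dl$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}]
(a) Write $\fs=\fs_1\oplus\dots\oplus\fs_q$ with simple summands, and
$W=W_1\otimes\dots\otimes W_q$. A semisimple element with nonzero components in
two summands has at least three eigenvalues. So every idempotent in $\fk$ acts
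in a single tensor factor. Nonzero operators acting in different factors have a
nonzero product.

Let $\Psi$ be the set of positive roots $\al$ for which $\ka_\al$ is not a scalar
on $W$. By these remarks and Lemma \ref{proj}, for $\al\in\Psi$ we have
$\ka_\al\in\C\oplus\fs_{j(\al)}$ for a unique $j(\al)$.

If $\al,\al'\in\Psi$ are not orthogonal, then $j(\al)=j(\al')$. Indeed, otherwise
$\ka_\al$ and $\ka_{\al'}$ commute, and the two roots belong to a triple
$\ga,\dl,\ga+\dl$. Lemma \ref{A2} gives $\{\al,\al'\}=\{\ga,\dl\}$ and
$(f_\ga e_\ga)(f_\dl e_\dl)=0$ on $W$, which is impossible.

Suppose that a simple root $\ga$ is not in $\Psi$. Then $f_\ga e_\ga$ is a
nonzero scalar. Any other positive root not orthogonal to $\ga$ belongs to a
triple $\ga,\dl,\ga+\dl$, and by Lemma \ref{A2} it is not in $\Psi$. Since the
Dynkin diagram is connected, $\Psi$ is empty. Then $\fk$ is commutative by (Y2),
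contrary to $\dim W>1$.

Thus $\Psi$ contains all simple roots, and $j(\al)$ is constant on $\Psi$, say
$j(\al)=1$. A second summand $\fs_2$ would be generated by the projections of the
commuting elements $T(h)$. So $\fs$ is simple. By Lemma \ref{proj} it contains a
semisimple element with exactly two eigenvalues on $W$. An irreducible module of
a simple Lie algebra admits such an element only if the algebra is classical and
the module is minuscule; see \cite[\S3]{Se}, \cite[\S1.3]{De}.

(b) Suppose that some $\ka_\al$ has a simple eigenvalue. Then $\fk$ contains a
projector $P$ onto a line $\C w$. Let $\fk^-$, $\fk^0$, $\fk^+$ be the eigenspaces
of $\ad P$ for $-1,0,1$. We have $\fk^+w=0$, $\fk^0w\subset\C w$ and
$\fk^-\fk^-=0$. So $W=U(\fk)w=\C w+\fk^-w$, that is, $\fk^-=(1-P)\End(W)P$.
The same argument for $W^*$ gives $\fk^+=P\End(W)(1-P)$. These two spaces generate
$\fsl(W)$.

Suppose that some $\ka_\al$ has at least three eigenvalues. Then $\fk$ contains
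nonzero orthogonal idempotents $E_1,E_2,E_3$ with sum $1$. For $i\ne j$ the space
$\fk_{ij}=E_i\fk E_j$ is a joint eigenspace of $\ad E_1,\ad E_2,\ad E_3$ in $\fk$.
Let $\{i,j,l\}=\{1,2,3\}$, and let $\fk^\pm$ be the eigenspaces of $\ad E_l$ for
$\pm1$. The space $\fk^++\fk^-+[\fk^+,\fk^-]$ is a nonzero ideal of $\fs$, so it
equals $\fs$. Taking its $(i,j)$ block, we get
$$
\fk_{il}\,\fk_{lj}=\fk_{ij},\qquad\text{and hence}\qquad
\fk_{ij}\,\fk_{ji}\,\fk_{ij}=(\fk_{ij}\,\fk_{jl})(\fk_{li}\,\fk_{ij})=\fk_{ij},
$$
where a product of spaces means the span of the products. By these two rules,
every product of off-diagonal blocks that begins with $i$ and ends with $j\ne i$
lies in $\fk_{ij}$. The off-diagonal blocks generate $\fs$, so by Burnside's
theorem these products span $E_i\End(W)E_j$. Thus $\fs=\fsl(W)$.
\end{proof}

\subsection{The Galois group}

Let $G\subset GL(V[\mu])$ be the differential Galois group of the equations
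$D_hU=0$ over the field $\C(H)$, taken at a nonsingular base point. The equations
have regular singularities, so $G$ is the Zariski closure of the monodromy group.

Let $\Q_V$ be the $\Q$-linear span of $1$ and the eigenvalues of the operators
$T(\al_i)$ on $V$. By the known form of the eigenvalues of the series $\xi_i(u)$,
see \cite{GTL2}, it is contained in the $\Q$-span of $1$ and the roots of the
Drinfeld polynomials of $V$.

\begin{thm}\label{gal}
Let $\mu$ be a dominant weight of $V$ which is not exceptional.
\begin{enumerate}
\item[(a)] If $p\notin\Q_V$, then $G$ acts irreducibly on $V[\mu]$.
\end{enumerate}
Assume also that $\mu$ is interior and $\dim V[\mu]>1$. Let $G_0$ be the connected
algebraic group with the Lie algebra $\fk$ of Theorem \ref{lie}.
\begin{enumerate}
\item[(b)] If $p\notin\Q_V$, then $G=G_0$. In particular, under the assumption of
Theorem \ref{lie}\,{\rm(b)} we have $G=GL(V[\mu])$, and the entries of a fundamental
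solution are algebraically independent over $\C(H)$.
\item[(c)] We have $[G_0,G_0]\subset G\subset G_0$ whenever $1/p$ lies outside a
closed discrete subset of $\C$, and so for all sufficiently large $|p|$.
\end{enumerate}
\end{thm}

Set $T^\pm(h)=J(h)\mp\frac14\sum_{\al>0}(\al,h)\ka_\al$. The next lemma holds for
any commuting system of the form \eqref{D} on a finite-dimensional space $W$.

\begin{lem}\label{const}
Let $\Omega$ be a $\Q$-subspace of $\C$ containing the eigenvalues of all $\ka_\al$
and of all $T^\pm(h)$ with $h$ in the weight lattice. If $p\notin\Omega$, then the
Lie algebra of the Galois group contains all $J(h)$ and $\ka_\al$.
\end{lem}

\begin{proof}
By Chevalley's theorem, the Galois group is the stabilizer of a line in a rational
$GL(W)$-module $E$. This line is the value at the base point of a rational map
$\ell:H\to\mathbb P(E)$ whose line bundle is preserved by the operators $D_h$. It
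suffices to show that $\ell$ is constant, for then the line is preserved by all
$L_h(\la)$.

Take a regular dominant integral $h$, and consider the curve
$\la^\al=\la_0^\al\,x^{(\al,h)}$, $x\in\C^\times$, with generic $\la_0$. It meets
different divisors $\la^\al=1$ at different points. On this curve $\ell$ is spanned
by an $E$-valued Laurent polynomial $w(x)$ without zeros in $\C^\times$, and
$$
\Bigl(p\,x\frac d{dx}+L_h\Bigr)w(x)=\varphi(x)\,w(x)
$$
for a rational function $\varphi$. The poles of $\varphi(x)\,dx/x$ in $\C^\times$
are simple, and each residue is an eigenvalue of some $-\ka_\al/2$ on $E$.

Let $d^+$ and $d^-$ be the highest and the lowest degree of $w$. Comparing the
extreme terms, we see that $\varphi(\infty)-p\,d^+$ is an eigenvalue of $T^+(h)$ on
$E$, and $\varphi(0)-p\,d^-$ is an eigenvalue of $T^-(h)$. All these eigenvalues
lie in $\Omega$. The residue theorem gives $p\,(d^+-d^-)\in\Omega$, so $d^+=d^-$ and
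$\ell$ is constant on the curve. The one-parameter subgroups defined by such $h$
generate $H$. Hence $\ell$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gal}]
The operators $\ka_\al$ have integer eigenvalues. On $V$ the operator $T^-(h)$ is
conjugate to $T(w_0h)$, where $w_0$ is the longest element of the Weyl group. By
(Y2), Lemma \ref{const} applies with $\Omega=\Q_V$. Together with Theorem \ref{irr}
this proves (a). The coefficients of the equations lie in $\fk$, so $G\subset G_0$
for all $p$, and (b) follows. The last assertion of (b) holds because $\dim G$ is
the transcendence degree of the field generated by the solutions.

For (c), let $\bar G$ be the image of $G$ in the adjoint group of $\fs$. By Jordan's
theorem, the dimensions of irreducible representations of finite subgroups of
$GL(\fs)$ are bounded. Fix an irreducible representation $E$ of the adjoint group
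whose dimension exceeds this bound. If $\bar G$ is irreducible on $\fs$, then its
Lie algebra is $0$ or $\fs$. If it is also irreducible on $E$, then it is not
finite, so it is the whole adjoint group and $G\supset[G_0,G_0]$.

By (b) and Burnside's theorem, for some $p$ there are finitely many loops whose
monodromy operators span $\End(\fs)$ and $\End(E)$. Monodromy operators are entire
functions of $1/p$. So they span outside the zero set of a nonzero entire function.
\end{proof}

\section{Galois groups of qKZ equations}

\subsection{The qKZ and dynamical operators for $\gl_N$}

Let $V_1,\dots,V_n$ be $\gl_N$-modules with highest weights $\La_1,\dots,\La_n$.
We take them to be either all Verma modules, or all irreducible finite-dimensional
modules with integer highest weights. Let $R^{(i,j)}(x)$ be the rational $R$-matrix
of $V_i\otimes V_j$ that fixes the product of the highest weight vectors. It tends
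to $1$ as $x\to\infty$. The operators in \eqref{DYN} and \eqref{QKZ} are
\begin{align*}
K_i={}&\bigl(R^{(1,i)}(z_1-z_i-p)\cdots R^{(i-1,i)}(z_{i-1}-z_i-p)\bigr)^{-1}\\
&\times\prod_a\la_a^{e_{aa}^{(i)}}\;
R^{(i,n)}(z_i-z_n)\cdots R^{(i,i+1)}(z_i-z_{i+1}),\\
L_a={}&\frac{e_{aa}^2}2-\sum_iz_ie_{aa}^{(i)}
-\sum_b\sum_{i<j}e_{ab}^{(i)}e_{ba}^{(j)}
-\sum_{b\ne a}\frac{\la_b}{\la_a-\la_b}\,(e_{ab}e_{ba}-e_{aa}),
\end{align*}
where $e_{ab}=\sum_ie_{ab}^{(i)}$. Let $\sigma_i$ be the shift $z_i\mapsto z_i+p$.
The theorem of \cite{TV2} says that the operators $Z_i=K_i^{-1}\sigma_i$ commute
with the operators $D_a=p\la_a\partial/\partial\la_a+L_a$. It is stated there for
Verma modules and passes to their irreducible quotients.

For $h=\sum h_ae_{aa}$ with $\sum h_a=0$, the operator $\sum h_aD_a$ on a weight
subspace differs by a scalar function from the operator \eqref{D} for $\fsl_N$ with
\begin{equation}\label{J}
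J(h)=\sum_ah_a\Bigl(\frac12\sum_be_{ab}e_{ba}-\sum_iz_ie_{aa}^{(i)}
-\sum_b\sum_{i<j}e_{ab}^{(i)}e_{ba}^{(j)}\Bigr).
\end{equation}
This is the action of $J(h)$ on a tensor product of evaluation modules; see
\cite[Section 5]{TL}. For finite-dimensional $V_i$ that module is irreducible for
generic $z$.

The terms of $T^+(h)$ that involve two tensor factors are multiples of
$e_\al^{(i)}f_\al^{(j)}$ with $\al>0$, $i<j$. For $T^-(h)$ they are multiples of
$f_\al^{(i)}e_\al^{(j)}$. In both cases they are strictly triangular with respect to
the weights of the factors. The other terms are combinations, in each factor, of
polynomials in the $e_{aa}$ and quadratic Casimir elements of a chain
$\gl_1\subset\dots\subset\gl_N$. Hence, for integral $h$, the eigenvalues of
$T^\pm(h)$ belong to the field $\Q(z,\La)$ generated by the $z_i$ and the coordinates
of the $\La_i$. So do the eigenvalues of $\ka_\al$.

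\subsection{The difference Galois group}

Let $n\ge2$, $N\ge2$, and let $W$ be the subspace of $V_1\otimes\dots\otimes V_n$ of
weight $\mu=\sum\La_i-\sum b_a\al_a$, where all $b_a$ are positive. Fix $i$. Let $C$
be the algebraic closure of the field of rational functions of $\la$ and the $z_j$,
$j\ne i$, and let $F=C(z_i)$. Denote by $G_i$ the Galois group of the difference
equation $Z_iU=U$ on $W$ over $F$. It is an algebraic subgroup of $GL(W)$ over $C$.
For a rational $GL(W)$-module $E$, the $G_i$-submodules of $E\otimes C$ correspond
to the $Z_i$-stable subspaces of $E\otimes F$; see \cite[Chapter 1]{PS}.

\begin{thm}\label{qkz}
Let $p\notin\Q$, and assume one of the following:
\begin{enumerate}
\item[(a)] the $V_j$ are Verma modules, and the coordinates of their highest weights
are algebraically independent over $\Q(p)$;
\item[(b)] the $V_j$ are finite-dimensional of dimension greater than one, $\mu$ is
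dominant and not exceptional, and some $\ka_\al$ has on $W$ at least three
eigenvalues or a simple eigenvalue.
\end{enumerate}
Then $G_i$ contains $SL(W)$ for every $i=1,\dots,n$.
\end{thm}

\begin{proof}
We may assume that $\dim W>1$. Regard the $z_j$ as indeterminates.

First we show that the operators $J(h)$, $\ka_\al$, $1$ generate the Lie algebra
$\gl(W)$ over $\C(z)$. This is a Zariski open condition, so in case (b) it follows
from Theorem \ref{lie}. In case (a) the matrix entries are polynomials in $z,\La$ with
rational coefficients, and it suffices to find one specialization for which the claim
holds. Take dominant integral $\La_j$ far from the walls. Then $W$ is also the weight
subspace of the product of the irreducible quotients, and $\mu$ is regular dominant.
The dimensions $d_r$ are coefficients of $\prod_{\al>0}(1-x^\al)^{-n}$. If some
$b_a\ge2$, then $d_0>d_1>d_2>0$ for $\al=\al_a$, since $n\ge2$. If all $b_a=1$, then
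$d_1=1$, $d_2=0$ for the highest root. In both cases Theorem \ref{lie}\,(b) applies
for generic $z$.

The algebraic closure of $\C(z,\la_1\cdots\la_N)$ is isomorphic to $\C$. Apply Lemma
\ref{const} over this field of constants, with $\Omega=\Q(z,\La)$. The differential
Galois group contains $SL(W)$. This remains true after an algebraic extension of the
base field, since $SL(W)$ is connected. Therefore:
\begin{enumerate}
\item[$(*)$] for an irreducible rational $GL(W)$-module $E$, the only subspaces of
$E\otimes F$ stable under all $D_a$ are $0$ and $E\otimes F$.
\end{enumerate}

Suppose that $G_i$ does not contain $SL(W)$. Then $G_i$ and the scalars generate a
proper subgroup of $GL(W)$. By Chevalley's theorem, $G_i$ preserves a line in an
irreducible module $E$ with $\dim E>1$. So $E\otimes F$ has a $Z_i$-stable line $\ell$.
Let $M$ be the largest $Z_i$-stable subspace all of whose composition factors are
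isomorphic to $\ell$. The map
$$
M\to(E\otimes F)/M,\qquad v\mapsto D_av,
$$
is $F$-linear, and it commutes with $Z_i$ by compatibility. Its image is a quotient of
$M$, so it is zero by the maximality of $M$. By $(*)$, $M=E\otimes F$.

Thus every element of $G_i$ acts on $E$ as a scalar multiple of a unipotent operator.
The map $PGL(W)\to PGL(E)$ is injective, so the image of $G_i$ in $PGL(W)$ is unipotent
and fixes a nonzero vector of $\fsl(W)$. Hence $\fsl(W)\otimes F$ has a nonzero
$Z_i$-fixed vector. The operators $D_a$ preserve the set of $Z_i$-fixed vectors. By
$(*)$, these vectors span $\fsl(W)\otimes F$.

Clearing denominators, we get a nondegenerate matrix $X(z_i)$, polynomial in $z_i$,
such that
$$
X(z_i+p)\,X(z_i)^{-1}\longrightarrow B=\Ad\prod_a\la_a^{e_{aa}^{(i)}}
\qquad\text{as } z_i\to\infty .
$$
For large $r$ we have $(\sigma_i-1)^rX=0$. Multiplying by $X^{-1}$ and passing to the
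limit, we obtain $(B-1)^r=0$. Since $B$ is semisimple, $B=1$. This means that the
weight of the $i$-th factor is constant on $W$, which is false in case (a).

In case (b) it means that $W=V'[\mu']\otimes V''[\mu'']$, where $V'=V_i$ and $V''$ is
the product of the other factors. Then $e_\al\otimes f_\al$ vanishes on $W$ for every
root $\al$. Since all $b_a\ge1$, the weights $\mu\pm\al$ are majorized by $\sum\La_j$,
so neither $e_\al$ nor $f_\al$ kills $W$. Suppose, say, that $e_\al V'[\mu']\ne0$. Then
$f_\al V''[\mu'']=0$, so $f_\al V'[\mu']\ne0$, so $e_\al V''[\mu'']=0$.

Thus for any $a\ne b$ the pair $e_{ab},e_{ba}$ kills $V'[\mu']$ or $V''[\mu'']$. This
gives two equivalence relations on $\{1,\dots,N\}$ whose union contains all pairs, so
one of them contains all pairs. Then one of the two weight subspaces is killed by
$\fsl_N$, and its weight is zero. But the highest irreducible component of $V'$, or of
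$V''$, is nontrivial and meets that weight subspace. This contradiction proves the
theorem.
\end{proof}

In particular, under the assumptions of Theorem \ref{qkz} the qKZ operators determine
the dynamical operators. By Schur's lemma, an operator
$p\la_a\partial/\partial\la_a+A(z;\la)$ on $W$ with rational $A$ that commutes with
$Z_1,\dots,Z_n$ differs from $D_a$ by a scalar function of $\la$.

\subsection{Examples}

Let $N=2$, $V_j=\C^2$ and $z=0$. The Yangian module is irreducible and $\Q_V=\Q$. Up to
scalar terms and normalization of the variable, the dynamical equation of weight
$(n-k,k)$ is the quantum differential equation of $T^*\mathrm{Gr}(k,n)$, equivariant
only under dilation of the fibers \cite{MO}. By Theorem \ref{gal}, for $0<2k<n$ its
Galois group contains $SL_{\binom nk}$ if $p$ is irrational or $|p|$ is large.

Exceptional weights cannot be included in Theorem \ref{irr}. Take $N=2$, $n=4$,
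$V_j=\C^2$ and $z=(u,v,-v,-u)$ with generic $u,v$, so that the Yangian module is
irreducible. Reverse the order of the factors and exchange the two basis vectors in each
factor. On the subspace of weight $(2,2)$ this is a nonscalar involution commuting with
$\ka_\al$ and with the operator \eqref{J}.

The assumption of Theorem \ref{lie}\,(b) cannot be dropped either. Take $n=1$, let
$\La_1$ be a partition of $N$, and let $\mu=(1,\dots,1)$. Then $W$ is an irreducible
representation of the symmetric group, and $\fk$ is generated by the transpositions and
scalars. By \cite{M1}, exterior powers, orthogonal algebras and symplectic algebras all
occur.

\end{document}
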